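\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{step*}{Step}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\db{\overline\partial}
\def\ve{\varepsilon}
\def\om{\omega}
\def\si{\sigma}
\def\la{\lambda}
\def\La{\Lambda}
\def\ze{\zeta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{The Denjoy--Carleman theorem on rectifiable arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Differentiation with respect to the complex variable gives rise to Denjoy--Carleman classes on a Jordan arc in the plane. We prove that, on every rectifiable arc and for every defining sequence, such a class is quasianalytic exactly when the corresponding class on an interval is. This solves Siddiqi's problem. It follows that exponentials $e^{\la_kz}$ with complex exponents and $\sum 1/|\la_k|<\infty$ are incomplete on every rectifiable arc. We also characterize, at almost every point of the arc, when the image of the Borel map contains a given sequence space. The proofs rest on cutoff functions with optimal estimates, which we build from harmonic extensions of a subharmonic weight and H\"ormander's $L^2$-estimate for $\db$.
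\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma\subseteq\C$ be a rectifiable Jordan arc. The derivative of $f:\gamma\to\C$ at $a\in\gamma$ is the limit of $(f(z)-f(a))/(z-a)$ as $z\to a$ in $\gamma$. On the space $\cE(\gamma)$ of functions with derivatives of all orders we have the Borel map $j^\infty_af:=(f^{(p)}(a))_{p\in\N}$, and a positive sequence $M=(M_p)$ defines the class
\[
\cE^{\{M\}}(\gamma):=\Big\{f\in\cE(\gamma):\ \exists h>0:\ \sup_{z\in\gamma}\sup_{p\in\N}\frac{|f^{(p)}(z)|}{h^pM_p}<\infty\Big\}.
\]
The class $\cE^{(M)}(\gamma)$ of Beurling type is obtained by requiring the bound for all $h>0$. If $\gamma$ is a segment, the Denjoy--Carleman theorem says that $j^\infty_a$ fails to be injective on these classes precisely if $M$ is non-quasianalytic. For log-convex $M$ this means
\begin{equation}\label{eq:nq}
\sum_{p\ge1}\frac{M_{p-1}}{M_p}<\infty.
\end{equation}

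The uniqueness half of that theorem holds on all rectifiable arcs; see Dales and Davie \cite{DD}. We are concerned with the existence half:
\begin{quote}
\emph{Does \eqref{eq:nq} imply that $\cE^{\{M\}}(\gamma)$ contains a nonzero function which vanishes with all its derivatives at both endpoints of $\gamma$?}
\end{quote}
The question comes from M\"untz approximation on arcs, which was studied in the 1970s by Malliavin and Siddiqi \cite{MS71,MS76}, Korevaar \cite{Ko}, and Leont'ev \cite{Le}. It is known as Siddiqi's problem, cf.\ \cite{Si}, and the functions in question form the \emph{Siddiqi class}. The usual construction by infinite convolution is not available on an arc. Beyond analytic arcs, the positive results known to us concern arcs of bounded slope and involve additional conditions on $M$ or on a minorant of $M$; see Couture \cite{Co}, A.~M.~Gaisin and R.~A.~Gaisin \cite{GG}, and the recent paper \cite{Ga24}. A rectifiable arc need not contain any subarc of bounded slope.

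We answer the question affirmatively, with no further assumption on $\gamma$ or $M$. More precisely, the following holds on every rectifiable arc.
\begin{enumerate}
\item The Denjoy--Carleman theorem is valid for arbitrary positive sequences (Theorem \ref{thm:DC}). At almost every point there are cutoff functions which obey the same estimates as on the real line, up to a constant that does not depend on the sequence (Theorem \ref{thm:cutoff}).
\item If $\la_k\in\C\setminus\{0\}$ and $\sum1/|\la_k|<\infty$, then the functions $e^{\la_kz}$ are incomplete in $C(\gamma)$ and in $L^1(\gamma)$ (Theorem \ref{thm:exp}).
\item At almost every $a\in\gamma$, the Borel image of a non-quasianalytic class contains the same sequence spaces, of Roumieu or Beurling type, as on the real line (Theorem \ref{thm:Borel}).
\end{enumerate}

Our approach is taken from the work of Nenning, Rainer, and Schindl \cite{NRS} on the Borel map on $\R$. In \cite[Section 5]{NRS}, following \cite{MT} and \cite{BMT}, a weight is replaced by its harmonic extension, and H\"ormander's theorem for the resulting subharmonic weight turns a smooth cutoff into a holomorphic function with controlled growth. There this is done in the Fourier variable. We do it in the plane of the arc, with a subharmonic minorant of the distance function as the weight. The harmonic extensions are taken in discs of all dyadic radii, and the result is a holomorphic approximation of a jump. The other method of \cite{NRS}, the reduction of the Beurling to the Roumieu case, gives the Beurling part of (3).

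The paper is organized as follows. Section \ref{sec:classes} fixes the notation and recalls an inequality of Bang. The cutoff functions are constructed in Section \ref{sec:cutoff}. We deduce (1) and (2) in Section \ref{sec:inj} and (3) in Section \ref{sec:image}. In Section \ref{sec:comparison} we relate the results to earlier ones and discuss the hypotheses. The appendix contains a classical fact on harmonic functions in the form in which we use it.

\section{Weights and classes on arcs}\label{sec:classes}

We write $D(a,r)$ for open discs and $|T|$ for the Lebesgue measure of $T\subseteq\R$. Throughout, $\gamma$ is a rectifiable Jordan arc with arc length parameterization $z(s)$, $0\le s\le\ell$. On $\gamma$, ``almost every'' refers to arc length.

\subsection{Weight sequences}

A positive sequence $M=(M_p)_{p\ge0}$ with $M_0=1$ is a \emph{weight sequence} if the quotients $\mu_p:=M_p/M_{p-1}$ are nondecreasing and tend to $\infty$. The quotients of $N$ are denoted by $\nu_p$. We put
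\[
\si(M):=\sum_{p\ge1}\frac1{\mu_p},\qquad \om_M(t):=\sup_{p\ge0}\log\frac{t^p}{M_p}=\sum_{p\ge1}\log^+\frac t{\mu_p}.
\]
Termwise integration and the inequality between the arithmetic and the geometric mean give
\begin{equation}\label{eq:sigma}
\int_0^\infty\frac{\om_M(t)}{t^2}\,dt=\si(M),\qquad p^p\le\si(M)^pM_p\quad(p\ge1).
\end{equation}
We write $M\lhd N$ if $(M_p/N_p)^{1/p}\to0$.

Let $M$ be any positive sequence with $M_0=1$. If $M_p^{1/p}\to\infty$, then its largest log-convex minorant $\underline M$ is a weight sequence. It agrees with $M$ at infinitely many indices, and its quotients are constant between two successive such indices; see \cite[Chapitre I]{Ma}. We call $M$ \emph{non-quasianalytic} if $M_p^{1/p}\to\infty$ and $\si(\underline M)<\infty$. This is the condition in the classical Denjoy--Carleman theorem.

\begin{lemma}\label{lem:minorant}
Let $N^{(j)}$, $j\ge1$, be non-quasianalytic weight sequences and $\ve>0$. There is a weight sequence $W$ with $\si(W)\le\ve$ and $W\lhd N^{(j)}$ for all $j$.
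\end{lemma}

\begin{proof}
We may assume that each sequence occurs infinitely often in the list. Put $k_1:=1$ and, for $j\ge2$, choose $k_j$ with $\sum_{k\ge k_j}j/\nu^{(j)}_k\le2^{-j}$. The numbers $y_k:=\sum_{j:\,k_j\le k}j/\nu_k^{(j)}$ are positive and summable. Let the quotients of $W$ be the numbers $1/y_k$, arranged in nondecreasing order. Then $\si(W)<\infty$ and
\[
W_p\le(y_1\cdots y_p)^{-1}\le C_j\,j^{-p}N^{(j)}_p\quad\text{for all }j,p.
\]
It remains to replace $W_p$ by $A^pW_p$ with $A$ large.
\end{proof}

\subsection{Weight matrices}

As in \cite{NRS}, a \emph{weight matrix} is a family $\fM=(M^{(x)})_{x>0}$ of weight sequences which is nondecreasing in $x$ and satisfies $(M^{(x)}_p/p!)^{1/p}\to\infty$ for each $x$. It is \emph{non-quasianalytic} if all its members are. We call it \emph{ordered} if also the quotients $\mu^{(x)}_p$ are nondecreasing in $x$.

The space $\La^{\{M\}}$ (resp.\ $\La^{(M)}$) consists of all $b\in\C^\N$ with $\sup_p|b_p|/(h^pM_p)<\infty$ for some (resp.\ all) $h>0$. We set $\La^{(\fM)}:=\bigcap_x\La^{(M^{(x)})}$ and $\cE^{(\fM)}(\gamma):=\bigcap_x\cE^{(M^{(x)})}(\gamma)$.

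\subsection{Smooth functions on plane sets}

The definition of $\cE(Y)$ makes sense for each compact $Y\subseteq\C$ without isolated points. Let $f\in\cE(Y)$ and let $z(\cdot)$ be a $1$-Lipschitz path in $Y$. At every point, the Dini derivatives of the real and imaginary parts of $f^{(p)}\circ z$ are bounded by $\sup_Y|f^{(p+1)}|$. So this function is Lipschitz, and
\begin{equation}\label{eq:FTC}
f^{(p)}(z(t))-f^{(p)}(z(s))=\int_s^tf^{(p+1)}(z(r))\,z'(r)\,dr.
\end{equation}

By a \emph{weakly smooth} function on $\gamma$ we mean a sequence $(f^{(p)})_{p\ge0}$ of continuous functions on $\gamma$ which satisfies \eqref{eq:FTC} for the arc length parameterization. This notion is stable under uniform limits. Our necessity proofs work for weakly smooth functions, while our constructions yield elements of $\cE(\gamma)$. Thus the results hold for either notion of smoothness.

\subsection{Bang's inequality}

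The following argument is due to Bang \cite{Ba}. It uses nothing but \eqref{eq:FTC}.

\begin{lemma}\label{lem:Bang}
Let $N$ be a weight sequence and let $f$ be weakly smooth on $\gamma$ with $j^\infty_{z(s_0)}f=0$. Let $1\le m_0<m_1<\cdots$ be integers such that $|f^{(m_j)}|\le N_{m_j}$ on $\gamma$ for all $j\ge1$. Then
\[
|f^{(p)}(z(s))|\le e^{p-m_0}N_p\quad\text{if }\ 0\le p<m_0\ \text{ and }\ e|s-s_0|<\sum_{j\ge1}\frac{m_j-m_{j-1}}{\nu_{m_j}}.
\]
\end{lemma}

\begin{proof}
Put $\varphi_p(s):=|f^{(p)}(z(s))|/(e^pN_p)$ and $B_j:=\max\{e^{-m_j},\varphi_0,\dots,\varphi_{m_j-1}\}$. Let $j\ge1$. Since $\varphi_{m_j}\le e^{-m_j}$, we have $|\varphi_p'|\le e\nu_{p+1}\varphi_{p+1}\le e\nu_{m_j}B_j$ almost everywhere, for $p<m_j$. Hence $\log B_j$ is Lipschitz with constant $e\nu_{m_j}$. Consequently, if $B_j(s)=e^{-m_j}$ and $e\nu_{m_j}|t-s|\le m_j-m_{j-1}$, then $B_j(t)\le e^{-m_{j-1}}$, and so $B_{j-1}(t)=e^{-m_{j-1}}$. Start from $B_j(s_0)=e^{-m_j}$ with $j$ large and descend to $j=0$.
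\end{proof}

\section{Construction of cutoff functions}\label{sec:cutoff}

This section is devoted to the following theorem. For a segment it is classical; cf.\ \cite[Theorem 1.3.5]{Ho1}.

\begin{theorem}\label{thm:cutoff}
For almost every $a\in\gamma$ there exist $C\ge1$ and $\rho_0>0$ with the following property. If $0<\rho\le\rho_0$ and $W$ is a weight sequence with $C\si(W)\le\rho$, then there is $\chi\in\cE(\gamma)$ such that $\chi=1$ on $\gamma\cap D(a,\rho/4)$, $\chi=0$ on $\gamma\setminus D(a,\rho)$, and
\[
|\chi^{(p)}(z)|\le CW_p,\qquad z\in\gamma,\ p\ge0.
\]
\end{theorem}

\subsection{Auxiliary results}

A \emph{pinched strip} is a set
\[
X=\{x+iy:\ x\in J,\ A^-(x)\le y\le A^+(x)\}\subseteq\overline{D(0,1)},
\]
where $J$ is a nondegenerate compact interval and $A^-\le A^+$ are $1$-Lipschitz on $J$. Its \emph{pinch set} $E$ consists of the points $x+iy\in X$ with $A^-(x)=A^+(x)$. It is compact, and
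\begin{equation}\label{eq:cone}
|\Im(z-a)|\le|\Re(z-a)|,\qquad a\in E,\ z\in X.
\end{equation}
In particular, a subset of $E$ has length zero if and only if its projection to $\R$ is a null set.

By a \emph{similarity} we mean a map $z\mapsto\kappa z+b$ with $\kappa\in\C\setminus\{0\}$. The assertion of Theorem \ref{thm:cutoff} is invariant under similarities: replace $\rho$ by $|\kappa|\rho$ and $W_p$ by $|\kappa|^{-p}W_p$.

\begin{lemma}\label{lem:strips}
Up to a set of length zero, $\gamma$ is a countable union of sets $Z$ with the following property. After a similarity, there is a pinched strip $X$ such that each $a\in Z$ lies in the pinch set of $X$, and $X$ contains a neighborhood of $a$ in $\gamma$.
\end{lemma}

\begin{proof}
Let $I\subseteq[0,\ell]$ be a nondegenerate compact interval with rational endpoints and let $\theta^8=1$. Let $F=F_{I,\theta}$ be the compact set of all $a\in z(I)$ such that $|\Im\theta(w-a)|\le|\Re\theta(w-a)|$ for all $w\in z(I)$. Put $Z:=F\cap z(\operatorname{int}I)$. These countably many sets cover all points $z(s)$, $0<s<\ell$, at which $z'(s)$ exists and is nonzero.

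Suppose that $Z\neq\emptyset$. After a similarity we have $\theta=1$ and $z(I)\subseteq D(0,\frac1{10})$. Put $J:=\Re z(I)$ and
\[
A^+(x):=\min_{a\in F}\big(\Im a+|x-\Re a|\big),\qquad A^-(x):=\max_{a\in F}\big(\Im a-|x-\Re a|\big).
\]
Then $A^-(\Re w)\le\Im w\le A^+(\Re w)$ for $w\in z(I)$, with equalities if $w\in F$. So we obtain a pinched strip which contains $z(I)$ and whose pinch set contains $F$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $X$ be a pinched strip and let $f_k\in\cE(X)$ satisfy $\sum_k\sup_X|f_k^{(p)}|<\infty$ for all $p$. Then $\sum_kf_k\in\cE(X)$, and the series may be differentiated termwise.
\end{lemma}

\begin{proof}
The map $x+iy\mapsto x+i\min\{A^+(x),\max\{A^-(x),y\}\}$ is a $\sqrt2$-Lipschitz retraction of $J+i\R$ onto $X$. So any $z,w\in X$ are joined in $X$ by a path of length at most $\sqrt2|w-z|$. Along this path, \eqref{eq:FTC} holds for the continuous functions $F_p:=\sum_kf_k^{(p)}$. Hence $F_p(w)-F_p(z)-F_{p+1}(z)(w-z)=o(|w-z|)$ as $w\to z$.
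\end{proof}

\subsection{Scheme of proof}

We fix a pinched strip $X$ with pinch set $E$ and write
\[
\delta(z):=\dist(z,X),\qquad V:=\{\ze\in\C:\ |\Im\ze|\ge4|\Re\ze|\}.
\]
Holomorphic functions bounded by $e^{t\delta}$ will play the role of band-limited functions of bandwidth $t$. The difficulty is that $\delta$, unlike $|\Im z|$, is not subharmonic in general. We proceed in three stages.
\begin{enumerate}
\item[(i)] We find a subharmonic function $u\le\delta$ which grows linearly in the double cone $a+V$, for almost every $a\in E$.
\item[(ii)] At such a point $a$ we approximate a jump by holomorphic functions of given bandwidth.
\item[(iii)] We combine approximate jumps of bandwidths $2^kt_0$, placed at different points of $E$, to an exact transition from $0$ to $1$.
\end{enumerate}
No jump is placed in the gaps of $E$. This is why the behavior of the arc in these gaps does not matter.

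\subsection{A subharmonic minorant of the distance}

\begin{proposition}\label{prop:u}
There is a continuous subharmonic function $u$ on $D(0,20)$ such that $0\le u\le\delta$ and such that, for almost every $a\in E$, there is $c\in(0,1]$ with
\begin{equation}\label{eq:lower}
u(a+\ze)\ge c|\ze|,\qquad \ze\in V,\ |\ze|\le15.
\end{equation}
\end{proposition}

We use the sawtooth domains of Lusin and Privalov. For a nonempty compact set $F\subseteq E$, $\kappa\in\{1,2\}$, and $b\ge20$, let
\begin{equation}\label{eq:saw}
G(F,\kappa,b):=\Big\{x+iy:\ \min_{a\in F}\big(\Im a+\kappa|x-\Re a|\big)<y<b\Big\}.
\end{equation}
The minimum is at most $5$ on the convex hull of $\Re F$, and it is affine with slope $\pm\kappa$ on either side of it. So \eqref{eq:saw} is a Jordan domain, bounded by a Lipschitz graph and a horizontal top side. The graph contains $F$, by \eqref{eq:cone}. A \emph{barrier} for this domain is a solution $U$ of the Dirichlet problem with continuous boundary values which are zero on the graph and positive on the open top side. By Lemma \ref{lem:app},
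\begin{equation}\label{eq:angular}
0<\liminf_{t\downarrow0}\frac{U(a+it)}t\le\limsup_{t\downarrow0}\frac{U(a+it)}t<\infty\quad\text{for almost every }a\in F.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:u}]
We may assume that $E\ne\emptyset$. Let $U$ be a barrier for $G:=G(E,1,30)$. By \eqref{eq:angular}, the compact sets
\[
F_m:=\{a\in E:\ U(a+it)\le mt\text{ for }0<t\le25\},\qquad m\ge1,
\]
cover almost all of $E$. Fix $m$ with $F_m\neq\emptyset$ and put $G_m:=G(F_m,2,20)\subseteq G$.

Let $z\in\overline{G_m}\setminus F_m$. There is $a\in F_m$ such that $t:=\Im(z-a)$ satisfies $0<t\le21$ and $t\ge2|\Re(z-a)|$. The horizontal segment from $a+it$ to $z$ has length at most $t/2$. Its distance from $\partial G$ is at least $t/3$, and so is its distance from $X$, by \eqref{eq:cone}. Harnack's inequality gives an absolute constant $C_0$ with
\[
U(z)\le C_0U(a+it)\le C_0mt\le3C_0m\,\delta(z).
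\]
The closed top side of $G_m$ is a compact subset of $G$. Thus $G_m$ has a barrier $u_m$ with $u_m\le U/(3C_0m)$ on $\partial G_m$, and hence in $G_m$. Extended by zero, $u_m$ is continuous and subharmonic on $\{\Im z<20\}$, and $0\le u_m\le\delta$.

Now we apply \eqref{eq:angular} to $u_m$. For almost every $a\in F_m$, the quotient $u_m(a+it)/t$ has a positive lower bound on $0<t\le15$. For these $t$, the segment $\{a+x+it:|x|\le t/4\}$ has distance at least $t/5$ from $\partial G_m$. By Harnack's inequality, $u_m$ satisfies \eqref{eq:lower} in the upper half of $V$, for some $c>0$.

Let $u^+:=\sum_m2^{-m}u_m$, where $u_m:=0$ if $F_m=\emptyset$. The same construction, reflected in the real axis, gives a function $u^-$ for the lower half of $V$. We take $u:=\max\{u^+,u^-\}$.
\end{proof}

From now on $u$ is fixed. For $c\in(0,1]$, let $E_c$ be the compact set of all $a\in E$ that satisfy \eqref{eq:lower}.

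\subsection{Holomorphic approximation of a jump}

We need a subharmonic weight that is positive along the line of the jump and becomes negative along $X$. It is obtained by averaging harmonic extensions.

\begin{lemma}\label{lem:psi}
Let $c\in(0,1]$ and $R=2^m$ with $m\ge1$. Let $v$ be continuous and subharmonic near $\overline{D(0,R)}$. Assume that on this disc $0\le v(\ze)\le|\ze|$, and $v(\ze)\ge c|\ze|$ if $\ze\in V$. Then there is a continuous subharmonic function $\psi$ on $D(0,R)$ such that
\begin{align}
\psi(\ze)&\ge|\ze|&&\text{if }|\Re\ze|\le\tfrac14,\label{eq:psi1}\\
\psi(\ze)&\le C(1+v(\ze))-3\log(1+|\ze|)&&\text{for all }\ze,\label{eq:psi2}
\end{align}
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
For $0\le k\le m$, let $v_k$ be equal to $v$ outside $D(0,2^k)$ and equal to the Poisson integral of the boundary values of $v$ inside this disc. Then $v_k$ is continuous and subharmonic. The set $V$ contains more than one seventh of each circle about $0$, so that $y_k:=2^{-k}v_k(0)\in[c/7,1]$. Consider the subharmonic function
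\[
\psi_0:=\sum_{k=0}^m\big(2^{-k}v_k-y_k\big).
\]
In $D(0,2^k)$ the function $2^{-k}v_k$ is harmonic with values in $[0,1]$. Harnack's inequality, applied to it and to $1-2^{-k}v_k$, gives $|2^{-k}v_k(\ze)-y_k|\le2^{1-k}|\ze|$ there. So the terms with $2^k>|\ze|$ contribute at most $4$ in absolute value to $\psi_0(\ze)$. In the remaining terms $v_k(\ze)=v(\ze)$, and their number $l$ satisfies $|l-\log_2(1+|\ze|)|\le1$. Since $v(\ze)\le1$ if $l=0$, we get
\[
v(\ze)-l-5\le\psi_0(\ze)\le2v(\ze)-\frac c7\,l+4.
\]
The strip $|\Re\ze|\le\frac14$ is contained in $V\cup D(0,2)$. Hence on this strip $\psi_0(\ze)\ge\frac c2|\ze|-C_1$, with $C_1$ depending only on $c$. The function $\psi:=\frac{21}c(\psi_0+C_1)$ has the required properties.
\end{proof}

Let $H_a$ denote the indicator function of the half-plane $\{\Re z>\Re a\}$.

\begin{proposition}\label{prop:jump}
For each $c\in(0,1]$ there is $K\ge1$ with the following property. For all $a\in E_c$, $0<d\le1$, and integers $n\ge1$, there is a holomorphic function $g$ on $D(0,3)$ such that
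\[
|g(z)-H_a(z)|\le\Big(\frac{Kd}{d+|z-a|}\Big)^n\exp\Big(K\frac nd\,\delta(z)\Big),\qquad z\in D(0,3).
\]
\end{proposition}

\begin{proof}
In this proof $C$ denotes constants that depend only on $c$. We use the variable $\ze=(z-a)/d$. Choose $R=2^m$ with $6\le Rd<12$. The points $z\in D(0,3)$ then satisfy $|\ze|<R-2$. Put
\[
v(\ze):=u(a+d\ze)/d,\qquad\tilde\delta(\ze):=\delta(a+d\ze)/d.
\]
Then $v(\ze)\le\tilde\delta(\ze)\le|\ze|$, and $\tilde\delta$ is $1$-Lipschitz. Let $\psi$ be the function provided by Lemma \ref{lem:psi}.

Fix a smooth function $\varphi$ of $\Re\ze$ with values in $[0,1]$ which is $0$ for $\Re\ze\le-\frac14$ and $1$ for $\Re\ze\ge\frac14$. By \eqref{eq:psi1}, on $D(0,R)$ we have
\begin{equation}\label{eq:data}
|\varphi-H_0|\le e^{n\psi},\qquad|\db\varphi|\le Ce^{-|\ze|}e^{n\psi}.
\end{equation}
H\"ormander's theorem \cite[Theorem 4.4.2]{Ho2}, for the subharmonic weight $2n\psi$, provides a solution $h$ of $\db h=\db\varphi$ on $D(0,R)$ with
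\[
\int_{D(0,R)}\frac{|h|^2e^{-2n\psi}}{(1+|\ze|^2)^2}\le\int_{D(0,R)}|\db\varphi|^2e^{-2n\psi}\le C,
\]
where the integrals are taken with respect to area. The function $g:=\varphi-h$ is holomorphic; in particular, $h$ is smooth.

Let $|\ze|<R-2$ and $D:=D(\ze,1)$. The Cauchy transform of the restriction of $\db\varphi$ to $D$ is bounded by $2\sup_D|\db\varphi|$, and on $D$ it differs from $h$ by a holomorphic function. So the mean value property gives
\[
|h(\ze)|\le C\big(\|h\|_{L^2(D)}+\sup\nolimits_D|\db\varphi|\big).
\]
Together with \eqref{eq:data} and \eqref{eq:psi2}, this yields
\[
|g(\ze)-H_0(\ze)|\le C(1+|\ze|)^2\exp\big(n\sup\nolimits_D\psi\big)\le C^n(1+|\ze|)^{2-3n}e^{Cn\tilde\delta(\ze)}.
\]
As $2-3n\le-n$, the assertion follows on returning to the variable $z$.
\end{proof}

\subsection{From approximate jumps to an exact transition}

\begin{proposition}\label{prop:step}
For each $c\in(0,1]$ there is $L\ge1$ with the following property. Let $W$ be a weight sequence and $\alpha<\beta$. If $T:=[\alpha,\beta]\cap\Re E_c$ satisfies $|T|\ge L\si(W)$, then there is $\chi\in\cE(X)$ such that $\chi(z)=0$ for $\Re z\le\alpha$, $\chi(z)=1$ for $\Re z\ge\beta$, and $|\chi^{(p)}|\le LW_p$ on $X$ for all $p$.
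\end{proposition}

Let $K$ be the constant of Proposition \ref{prop:jump}, and define $\ve$ and $Q$ by
\[
K\ve=(eK)^{-4},\qquad Q=K/\ve.
\]
Write $\si:=\si(W)$. Assuming $|T|\ge56Q\si$, we will construct $\chi$ with $|\chi^{(p)}|\le C^{p+1}W_p$, where $C\ge1$ depends only on $K$. Applied to the weight sequence $(C^{-p}W_p)$, this proves the proposition with $L=56QC$. Note that $14\si\le1$, because $|T|\le2$. We put $t_k:=2^k/\si$ for $k\ge0$.

\begin{step*}[I]
There are integers $n_k$, $k\ge0$, such that
\begin{equation}\label{eq:nk}
n_k\ge\om_W(t_k)+k+1,\qquad n_k\le n_{k+1}\le4n_k,\qquad\sum_{k\ge0}2^{-k}n_k\le14.
\end{equation}
With $d_k:=n_k/t_k$, there are points $x_k\in T$, $k\in\Z$, increasing with $k$, such that the intervals $I_k:=(x_k-Qd_{|k|},x_k+Qd_{|k|})$ are disjoint and contained in $[\alpha,\beta]$.
\end{step*}

\begin{proof}
We have $\om_W(t_k)/t_k\le2\int_{t_k}^{t_{k+1}}\om_W(t)t^{-2}\,dt$, and so $\sum_k2^{-k}\om_W(t_k)\le2$, by \eqref{eq:sigma}. Thus the increasing sequence $y_k:=\om_W(t_k)+k+1$ satisfies $\sum_k2^{-k}y_k\le6$. The integers $n_k:=\lceil\sum_{i\ge0}4^{-i}y_{k+i}\rceil$ fulfill \eqref{eq:nk}.

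It follows that $\sum_{k\ge0}d_k\le14\si\le1$ and $2Q\sum_{k\in\Z}d_{|k|}\le|T|$. Let $x_k$ be the smallest number with
\[
|T\cap[\alpha,x_k]|=Qd_{|k|}+2Q\sum_{j\in\Z,\ j<k}d_{|j|}.
\]
It belongs to $T$, since $T$ is closed. Moreover, $x_{k+1}-x_k\ge Q(d_{|k|}+d_{|k+1|})$, and both $x_k-\alpha$ and $\beta-x_k$ are at least $Qd_{|k|}$.
\end{proof}

For $k\in\Z$, let $a_k\in E_c$ have real part $x_k$, and let $g_k$ be the function from Proposition \ref{prop:jump} for the data $a_k$, $d_{|k|}$, $n_{|k|}$. For $k\ge0$ put
\[
\Phi_k:=\exp(Kt_k\delta),\qquad\Psi_k:=\Phi_0\cdots\Phi_k\le\exp(2Kt_k\delta),
\]
and $\Psi_{-1}:=1$. Then, for $k\in\Z$ and $z\in D(0,3)$,
\begin{equation}\label{eq:gk}
|g_k(z)-H_{a_k}(z)|\le\Phi_{|k|}(z)\cdot
\begin{cases}K^{n_{|k|}}&\text{if }\Re z\in I_k,\\ \ve^{n_{|k|}}&\text{if }\Re z\notin I_k.\end{cases}
\end{equation}
We define holomorphic functions $P_k$ on $D(0,3)$ by
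\begin{equation}\label{eq:rec}
P_{-1}:=0,\qquad P_k:=g_k\,(1-P_{k-1})+g_{-k}\,P_{k-1}\quad(k\ge0).
\end{equation}
Let $P_k^*$ be the function obtained if $g_{\pm k}$ is replaced by $H_{a_{\pm k}}$ in \eqref{eq:rec}. Thus $P_k^*=0$ for $\Re z\le x_{-k}$, $P_k^*=P_{k-1}$ for $x_{-k}<\Re z\le x_k$, and $P_k^*=1$ for $\Re z>x_k$.

\begin{step*}[II]
Put $S_k:=|P_k|+|1-P_k|$. For all $k\ge0$ we have
\begin{align}
S_{k-1}&\le24K^{n_k}\Psi_{k-1}&&\text{on }D(0,3),\label{eq:S}\\
|P_k-P_k^*|&\le24(K\ve)^{n_k}\Psi_k&&\text{if }\Re z\notin I_{-k}\cup I_k.\label{eq:star}
\end{align}
\end{step*}

\begin{proof}
Fix $z$. Let $\eta_k:=K^{n_k}$ if $\Re z\in I_{-k}\cup I_k$, and $\eta_k:=\ve^{n_k}$ otherwise. By \eqref{eq:gk},
\[
|P_k-P_k^*|\le\eta_k\Phi_kS_{k-1}.
\]
Since $P_k^*\in\{0,P_{k-1},1\}$ and $S_{k-1}\ge1$, we have $|P_k^*|+|1-P_k^*|\le S_{k-1}$. Therefore $S_k\le(1+2\eta_k)\Phi_kS_{k-1}$. The first case in the definition of $\eta_j$ occurs for at most one $j\ge0$, and then $1+2\eta_j\le3K^{n_j}$. For all other $j$ we have $\eta_j\le2^{-j-1}$, so the product of the corresponding factors $1+2\eta_j$ is at most $e^2<8$. As $S_{-1}=1$, this gives \eqref{eq:S}, and \eqref{eq:star} follows.
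\end{proof}

\begin{step*}[III]
There is $C_1$, depending only on $K$, such that $\Delta_k:=P_k-P_{k-1}$ satisfies
\[
|\Delta_k|\le C_1e^{-n_k}\exp(2Kt_k\delta)\quad\text{on }D(0,3),\text{ for all }k\ge0.
\]
\end{step*}

\begin{proof}
For $k=0$ this follows from $|g_0|\le2K^{n_0}\Phi_0$ and $n_0\le14$. Let $k\ge1$. We have
\[
\Delta_k=g_k\,(1-P_{k-1})+(g_{-k}-1)\,P_{k-1}.
\]
Consider the first summand. If $\Re z\le\inf I_k$, then $|g_k|\le\ve^{n_k}\Phi_k$, and by \eqref{eq:S} the summand is bounded by $24(K\ve)^{n_k}\Psi_k\le24e^{-n_k}\Psi_k$. Otherwise $\Re z>\sup I_{k-1}$. Then $P^*_{k-1}=1$, and \eqref{eq:star} applies with $k-1$ in place of $k$. Since $|g_k|\le2K^{n_k}\Phi_k$ and $4n_{k-1}\ge n_k$, the summand is now bounded by
\[
48K^{n_k}(K\ve)^{n_{k-1}}\Psi_k\le48e^{-n_k}\Psi_k.
\]
The second summand obeys the same bounds. Indeed, if $\Re z\ge\sup I_{-k}$, then $|g_{-k}-1|\le\ve^{n_k}\Phi_k$. Otherwise $\Re z<\inf I_{-(k-1)}$, so that $P^*_{k-1}=0$, and we use \eqref{eq:star} together with $|g_{-k}-1|\le2K^{n_k}\Phi_k$.
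\end{proof}

\begin{step*}[IV]
The function $\chi:=\sum_{k\ge0}\Delta_k|_X=\lim_kP_k|_X$ has the required properties.
\end{step*}

\begin{proof}
Let $z\in X$ and $p\ge1$. Cauchy's estimate on the circle of radius $p/(t_k+p)<1$ about $z$ gives
\[
|\Delta_k^{(p)}(z)|\le C_1e^{-n_k}e^{2Kp}(t_k+p)^p\le C_1e^{-n_k}(2e^{2K})^p\max\{t_k^p,p^p\}.
\]
Here $t_k^p\le e^{\om_W(t_k)}W_p$, and $p^p\le W_p$ by \eqref{eq:sigma}. In view of \eqref{eq:nk},
\[
|\Delta_k^{(p)}(z)|\le C_1e^{-k-1}(2e^{2K})^pW_p,
\]
which also holds for $p=0$. By Lemma \ref{lem:series}, $\chi\in\cE(X)$ and $|\chi^{(p)}|\le C_1(2e^{2K})^pW_p$.

Finally, let $z\in X$ with $\Re z\le\alpha$ (resp.\ $\Re z\ge\beta$). Then $\Psi_k(z)=1$ and $P_k^*(z)=0$ (resp.\ $1$) for all $k$. So \eqref{eq:star} shows that $\chi(z)=0$ (resp.\ $1$). This completes the proof of Proposition \ref{prop:step}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cutoff}}\label{sec:regular}

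Let us call $a=z(s_0)$, $0<s_0<\ell$, a \emph{regular point} of $\gamma$ if $|z'(s_0)|=1$ and if, after a similarity, there are a pinched strip $X$ and $c\in(0,1]$ such that
\begin{itemize}
\item $X$ contains a neighborhood of $a$ in $\gamma$,
\item $a\in E_c$, and $x:=\Re a$ is a density point of $\Re E_c$.
\end{itemize}
By Lemma \ref{lem:strips}, Proposition \ref{prop:u}, and Lebesgue's density theorem, almost every point of $\gamma$ is regular.

Let $a$ be regular. Choose $\rho_0>0$ such that $\gamma\cap D(a,2\rho_0)\subseteq X$ and such that, for $0<\rho\le\rho_0$, each of the intervals $[x-\frac\rho2,x-\frac\rho4]$ and $[x+\frac\rho4,x+\frac\rho2]$ meets $\Re E_c$ in a set of measure at least $\rho/8$. Put $C:=8L$. If $C\si(W)\le\rho$, then Proposition \ref{prop:step} gives functions $\chi_1$ and $\chi_2$ for these two intervals. The difference $\chi:=\chi_1-\chi_2\in\cE(X)$ equals $1$ for $|\Re(z-a)|\le\rho/4$ and $0$ for $|\Re(z-a)|\ge\rho/2$. By \eqref{eq:cone},
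\begin{equation}\label{eq:bump}
\chi=1\text{ on }X\cap D(a,\tfrac\rho4),\qquad\chi=0\text{ on }X\setminus D(a,\tfrac34\rho),\qquad|\chi^{(p)}|\le CW_p\text{ on }X.
\end{equation}
Restrict $\chi$ to $\gamma\cap D(a,2\rho_0)$ and extend it by zero to $\gamma$. \qed

\section{Injectivity of the Borel map}\label{sec:inj}

We can now prove the main result.

\begin{theorem}\label{thm:DC}
Let $\gamma$ be a rectifiable Jordan arc and $M$ any positive sequence with $M_0=1$. The following conditions are equivalent:
\begin{enumerate}
\item $M$ is non-quasianalytic.
\item For any two disjoint compact subsets of $\gamma$, some $f\in\cE^{(M)}(\gamma)$ equals $0$ near the first and $1$ near the second.
\item Some nonzero $f\in\cE^{\{M\}}(\gamma)$ vanishes with all its derivatives at both endpoints of $\gamma$.
\item For some $a\in\gamma$, the map $j^\infty_a$ is not injective on $\cE^{\{M\}}(\gamma)$.
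\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:DC}}

(1) $\Rightarrow$ (2) Every open subarc contains a regular point $a=z(s_0)$. By Theorem \ref{thm:cutoff} with small $\rho$, applied to a sequence $W\lhd\underline M$ from Lemma \ref{lem:minorant}, there is $\chi\in\cE^{(M)}(\gamma)$ with support in this subarc and equal to $1$ near $a$. Redefine $\chi(z(s)):=1$ for $s\ge s_0$. We obtain a function in $\cE^{(M)}(\gamma)$ which passes from $0$ to $1$ within the given subarc. Two disjoint compact sets alternate only finitely often along $\gamma$. So a finite linear combination of such functions and the constant $1$ is as required.

The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are obvious.

(4) $\Rightarrow$ (1) This is the known direction. Let $f\ne0$ satisfy $j^\infty_af=0$ and $|f^{(p)}|\le h^pM_p$ for all $p$. Iterating \eqref{eq:FTC} we find $|f|\le(h\ell)^pM_p/p!$, whence $M_p^{1/p}\to\infty$. Suppose that $\si(\underline M)=\infty$. Let $1\le m_0<m_1<\cdots$ be successive indices at which $M$ and $\underline M$ agree, and apply Lemma \ref{lem:Bang} with $N_p=h^p\underline M_p$. The series in the lemma equals $\sum_{k>m_0}1/\nu_k=\infty$, so $|f|\le e^{-m_0}$ on $\gamma$. Since $m_0$ can be taken arbitrarily large, $f=0$, a contradiction. \qed

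\subsection{Exponentials on arcs}

The passage from Theorem \ref{thm:DC} to exponential systems is the classical one that motivated the problem; cf.\ \cite{MS76,Si,GG}.

\begin{theorem}\label{thm:exp}
Let $\la_k\in\C\setminus\{0\}$, $k\ge1$, satisfy $\sum_k1/|\la_k|<\infty$, and let $\la\in\C$ be different from all $\la_k$. On every rectifiable Jordan arc $\gamma$ there is a continuous function $g$ with
\[
\int_\gamma g(z)e^{\la z}\,dz=1,\qquad\int_\gamma g(z)e^{\la_kz}\,dz=0\quad(k\ge1).
\]
In particular, the system $(e^{\la_kz})_{k\ge1}$ is incomplete in $C(\gamma)$ and in $L^q(\gamma)$, $1\le q<\infty$. If the $\la_k$ are distinct, it is minimal in these spaces.
\end{theorem}

\begin{proof}
Put
\[
F(\ze):=\prod_{k\ge1}\Big(1-\frac{\ze^2}{(\la_k-\la)^2}\Big)=\sum_{p\ge0}c_p\ze^p,\qquad F^*(t):=\prod_{k\ge1}\Big(1+\frac{t^2}{|\la_k-\la|^2}\Big).
\]
Then $M_p:=\sup_{t>0}t^p/F^*(t)$ is a weight sequence, $|c_p|\le1/M_p$ by Cauchy's estimate, and $\om_M\le\log F^*$. By \eqref{eq:sigma}, $\si(M)\le\pi\sum_k|\la_k-\la|^{-1}<\infty$. We apply Theorem \ref{thm:DC} to the weight sequence with quotients $\mu_1,\mu_1,\mu_2,\mu_3,\dots$. This gives $\chi\in\cE(\gamma)$ which is $0$ near $z(0)$ and $1$ near $z(\ell)$, and satisfies $|\chi^{(p+1)}|\le C2^{-p}M_p$. Hence
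\[
g(z):=e^{-\la z}\sum_{p\ge0}c_p\chi^{(p+1)}(z)
\]
is continuous on $\gamma$. We may integrate by parts, by \eqref{eq:FTC}, and there are no boundary terms. Since $F$ is even, we get
\[
\int_\gamma g(z)e^{\ze z}\,dz=F(\ze-\la)\int_\gamma\chi'(z)e^{(\ze-\la)z}\,dz,\qquad\ze\in\C.
\]
The right-hand side is $1$ at $\ze=\la$ and $0$ at $\ze=\la_k$. For minimality, remove one exponent from the sequence and take it as $\la$.
\end{proof}

\section{The image of the Borel map}\label{sec:image}

For a non-quasianalytic weight sequence $N$ put $\si_q:=\sum_{k\ge q}1/\nu_k$. The condition $M\prec_{SV}N$ of Schmets and Valdivia \cite{SV} can be written as
\begin{equation}\label{eq:SV}
\exists B\ge1\ \ \forall\,0\le i<q:\qquad M_q\le B^qN_i\,(q/\si_q)^{q-i}.
\end{equation}
On the real line it governs the mixed Borel problem; see \cite{SV} and \cite[Theorem 3.1]{NRS}. We show that it does so on arcs as well.

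\begin{theorem}\label{thm:Borel}
At every regular point $a$ of $\gamma$, hence at almost every point, the following holds.
\begin{enumerate}
\item If $M,N$ are weight sequences and $N$ is non-quasianalytic, then
\[
\La^{\{M\}}\subseteq j^\infty_a\cE^{\{N\}}(\gamma)\quad\Longleftrightarrow\quad M\prec_{SV}N.
\]
\item If $\fM,\fN$ are ordered weight matrices and $\fN$ is non-quasianalytic, then
\[
\La^{(\fM)}\subseteq j^\infty_a\cE^{(\fN)}(\gamma)\quad\Longleftrightarrow\quad\forall y>0\ \exists x>0:\ M^{(x)}\prec_{SV}N^{(y)}.
\]
\end{enumerate}
\end{theorem}

Once the cutoff functions are available, the proof follows the pattern known from the real line.

\subsection{Sufficiency in the Roumieu case}

We work on the strip $X$ of Section \ref{sec:regular}, with the constants $C$ and $\rho_0$ found there. Put $\tau_q:=\min\{\nu_q,q/\si_q\}$ for $q\ge1$. The case $i=q-1$ of \eqref{eq:SV} gives $M_q\le qB^qN_q$. Since $N_q\le N_i\nu_q^{q-i}$, we have, after doubling $B$,
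\begin{equation}\label{eq:SV2}
M_q\le B^qN_i\,\tau_q^{q-i},\qquad0\le i\le q.
\end{equation}

Let $b\in\La^{\{M\}}$, say $|b_q|\le h^qM_q$ for $q\ge1$, and let $A$ be a large constant. Let $W^{(q)}$ be the weight sequence whose $k$-th quotient is $A\tau_q$ for $k\le q$ and $A\nu_k$ for $k>q$. Then
\[
C\si(W^{(q)})\le\rho_q:=\frac{2Cq}{A\tau_q}\le\frac{2C\si(N)}A\le\rho_0
\]
if $A$ is large. Let $\chi_q\in\cE(X)$ satisfy \eqref{eq:bump} for $\rho_q$ and $W^{(q)}$, and put $f_q(z):=\chi_q(z)(z-a)^q/q!$. For $0\le l\le\min\{p,q\}$ we have
\[
\frac{\rho_q^{q-l}}{(q-l)!}\le(2eC)^q(A\tau_q)^{l-q},\qquad(A\tau_q)^lW^{(q)}_{p-l}\le W^{(q)}_p.
\]
So Leibniz's rule gives $|f_q^{(p)}|\le C2^p(2eC)^q(A\tau_q)^{-q}W^{(q)}_p$. By \eqref{eq:SV2} with $i=\min\{p,q\}$, we have $M_q\tau_q^{-q}W^{(q)}_p\le B^qA^pN_p$. Altogether,
\[
|b_qf_q^{(p)}|\le C\,(2A)^pN_p\,\Big(\frac{2eCBh}A\Big)^q\quad\text{on }X.
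\]
Take $A\ge4eCBh$. By Lemma \ref{lem:series}, $f:=b_0+\sum_{q\ge1}b_qf_q$ belongs to $\cE^{\{N\}}(X)$, and $j^\infty_af=b$. Restrict $f$ to $\gamma\cap D(a,2\rho_0)$ and extend it by the constant $b_0$ to $\gamma$.

\subsection{Sufficiency in the Beurling case}

The reduction in \cite[Section 3.3, Steps (I)--(V)]{NRS} involves only sequences, and it proves the following. \emph{If $\fM,\fN$ are ordered weight matrices such that for each $y$ there is $x$ with $M^{(x)}\prec_{SV}N^{(y)}$, then for each $b\in\La^{(\fM)}$ there are weight sequences $R,S$ with $b\in\La^{\{R\}}$, $R\prec_{SV}S$, $\si(S)<\infty$, and $S\lhd N^{(y)}$ for all $y$.} By the Roumieu case, $b=j^\infty_af$ for some $f\in\cE^{\{S\}}(\gamma)\subseteq\cE^{(\fN)}(\gamma)$.

\subsection{Necessity}

Assume the inclusion in (1). For $h=1,2,\dots$ consider the Banach space of all weakly smooth $f$ for which
\[
\sup_{p,\,z\in\gamma}\frac{|f^{(p)}(z)|}{h^pN_p}+\sup_p\frac{|f^{(p)}(a)|}{M_p}<\infty.
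\]
The images of these spaces under $j^\infty_a$ cover the Banach space $\{b:\sup_p|b_p|/M_p<\infty\}$. By Baire's theorem and the open mapping theorem, one of these maps is open. So there are $h\ge1$, $\eta\in(0,1]$, and weakly smooth functions $f_q$, $q\ge1$, such that
\begin{equation}\label{eq:fq}
f_q^{(q)}(a)=\eta^{q+1}M_q,\qquad f_q^{(p)}(a)=0\ \ (p\ne q),\qquad|f_q^{(p)}|\le h^pN_p\ \text{ on }\gamma.
\end{equation}
Under the inclusion in (2), we apply the open mapping theorem to the Fr\'echet space of weakly smooth functions that satisfy the estimates of $\cE^{(\fN)}(\gamma)$ and have jet in $\La^{(\fM)}$. For each $y$ it gives $x$ and $\eta$ such that \eqref{eq:fq} holds with $M=M^{(x)}$, $N=N^{(y)}$, and $h=1$. So it suffices to deduce \eqref{eq:SV} from \eqref{eq:fq}.

The function $g:=f_q-\eta^{q+1}M_q(z-a)^q/q!$ has zero jet at $a=z(s_0)$, and $|g^{(p)}|\le h^pN_p$ for $p>q$. Lemma \ref{lem:Bang} with $m_j=q+j$ shows that $|g^{(i)}(z(s))|\le h^iN_i$, and hence
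\[
\eta^{q+1}M_q\frac{|z(s)-a|^{q-i}}{(q-i)!}\le2h^iN_i,\qquad\text{if }i<q\text{ and }|s-s_0|<\frac{\si_{q+1}}{eh}.
\]
Since $|z'(s_0)|=1$ and $\si_{q+1}\le\si(N)$, there is such an $s$ with $|z(s)-a|\ge\kappa\si_{q+1}$, where $\kappa>0$ does not depend on $q$. Thus $M_q\le B^qN_i(q/\si_{q+1})^{q-i}$ for some $B$. Taking $p=q$ in \eqref{eq:fq} and enlarging $B$, we also get $M_q\le B^qN_q\le B^qN_i(q\nu_q)^{q-i}$. As $\si_q\le2\max\{1/\nu_q,\si_{q+1}\}$, these two bounds give \eqref{eq:SV}. The proof of Theorem \ref{thm:Borel} is complete. \qed

\section{Comparison and conclusions}\label{sec:comparison}

\subsection{Regular sequences}

Constructions on arcs of bounded slope usually pass to a regular minorant of $M$, or impose a bilogarithmic condition of Levinson type; cf.\ \cite{Co,GG,Ga24}. The standard regularity assumption, which underlies the method of pseudoanalytic extension \cite{Dy}, is that $M_p/p!$ be log-convex. Even for arcs of bounded slope, Theorem \ref{thm:DC} cannot be reduced to this case by taking a minorant.

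Indeed, let $k_0:=0$, $k_j:=2^{j^3}$ for $j\ge1$, and $\mu_k:=j^2k_j$ for $k_{j-1}<k\le k_j$. Then $\si(M)\le\sum j^{-2}<\infty$. Let $W$ be a weight sequence such that $W_p/p!$ is log-convex and $W_p\le C^pM_p$. The sequence $(W_p/p!)^{1/p}$ is nondecreasing, and it is at most $eCj^2$ at $p=k_j$. Therefore
\[
\sum_{p=1}^{k_j}W_p^{-1/p}\ge\frac{\log k_j}{eCj^2}\to\infty,
\]
and $\si(W)=\infty$ by Carleman's inequality.

\subsection{Weight matrices}

Since Lemma \ref{lem:minorant} allows countably many sequences, the proof of Theorem \ref{thm:DC} also applies to weight matrices: the class $\cE^{(\fN)}(\gamma)$ has the separation property (2) of that theorem if $\fN$ is non-quasianalytic, and otherwise all maps $j^\infty_a$ are injective on it.

\subsection{Exponential systems}

For positive exponents, incompleteness on curves has been studied by other methods; see \cite{Ko}, \cite{Ze} for curves of bounded slope, and \cite{Ga91}. The systems $(e^{\pm\la_kz})$, $\la_k>0$, on arbitrary rectifiable curves are treated in \cite{Ga21} by means of interpolation sequences. Theorem \ref{thm:exp} imposes no condition on the arguments, the separation, or the regularity of the exponents. By M\"untz's theorem on a real segment, the condition $\sum1/|\la_k|<\infty$ cannot be replaced by a weaker condition on the moduli of a sequence tending to $\infty$. Our constants depend on the arc, and we make no claim of uniformity in $\gamma$.

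\subsection{Non-rectifiable arcs}

Rectifiability cannot be omitted from Theorem \ref{thm:DC}, because of the phenomenon discovered by Whitney \cite{Wh}. The standard parameterization of the von Koch arc satisfies $|z(s)-z(t)|\ge c|s-t|^{\log3/\log4}$. So $f(z(s)):=s$ has derivative zero everywhere, and condition (4) of the theorem holds for every $M$.

On the other hand, the proof of Lemma \ref{lem:strips} uses only the existence of tangents. Hence the implication (1) $\Rightarrow$ (3) holds on each Jordan arc that has tangents on a set of positive linear measure. We do not know whether it holds on every Jordan arc.

\appendix
\section{Boundary behavior of barriers}

The following lemma is a standard consequence of the theorem of F.~and M.~Riesz and Privalov.

\begin{lemma}\label{lem:app}
Every barrier $U$ for a domain $G=G(F,\kappa,b)$ satisfies \eqref{eq:angular}.
\end{lemma}

\begin{proof}
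Let $\varphi$ map the unit disc conformally onto $G$; it extends to a homeomorphism of the closures. As $\partial G$ is rectifiable, $\varphi'$ belongs to the Hardy space $H^1$, and $\varphi$ maps null sets of the circle to sets of length zero; see \cite[Theorem 6.8]{Po}. So almost every $a\in F$ has the form $a=\varphi(\xi)$, where $\varphi'$ has a finite nonzero nontangential limit $\varphi'(\xi)$ at $\xi$. Then
\[
\frac{\varphi(w)-a}{w-\xi}\to\varphi'(\xi)\quad\text{as }w\to\xi\text{ nontangentially}.
\]
Let $\Pi$ be the open half-plane $\{-\xi\varphi'(\xi)\ze:\Re\ze>0\}$. By Rouch\'e's theorem, for each $v\in\Pi$ and small $t>0$ the point $a+tv$ lies in $G$, and its preimage tends to $\xi$ nontangentially as $t\downarrow0$.

The domain $G$ does not meet the cone $\{\Im(z-a)<-\kappa|\Re(z-a)|\}$. Hence $-i\notin\overline\Pi$, that is, $i\in\Pi$. It follows that $w_t:=\varphi^{-1}(a+it)$ tends to $\xi$ nontangentially, and that $1-|w_t|$ is comparable to $t$.

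The function $U\circ\varphi$ is positive and harmonic in the disc, and it vanishes on an open arc containing $\xi$. Near $\xi$ it is therefore comparable to $1-|w|$: the upper bound follows by reflection, the lower bound from Harnack's inequality. This proves \eqref{eq:angular}.
\end{proof}

\end{document}
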